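\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[hscale=0.72,vscale=0.78,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sD}{\mathsf D}
\newcommand{\ud}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\lto}{\rightsquigarrow}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Closed-Loop Nash Equilibria of Games with Spin-Glass Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the large population limit of closed-loop Nash equilibria for stochastic differential games in which the players interact through a random matrix with centered entries of size $N^{-1/2}$. Such interactions are not weak, and neither the master equation nor the known comparisons with open-loop equilibria apply. The limit is a forward-backward equation for one player in a self-consistent Gaussian field. It depends on the disorder only through the correlation $\rho$ between opposite couplings.

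Convergence holds on any horizon on which the value functions are Lipschitz uniformly in $N$, a bound that we prove at high temperature and at weak coupling. For interactions through the costs, we also show that closed-loop equilibria are asymptotically open-loop equilibria when $\rho=0$, and that this can fail for every $\rho\neq0$.
\end{abstract}

\maketitle

\section{Introduction}

We study the behavior, as $N\to\infty$, of the Nash system
\begin{equation}\label{nash}
\partial_t v^i+\frac{\sigma^2}{2}\Delta v^i+\sum_{j=1}^N\bigl(B_j(x)-\partial_jv^j\bigr)\partial_jv^i+\frac12(\partial_iv^i)^2+F_i(x)=0,\qquad 1\le i\le N,
\end{equation}
set on $[0,T)\times\R^N$ with $v^i(T,\cdot)=G_i$. The coefficients are
\begin{equation}\label{coef}
B(x)=b\bigl(x,J\phi(x)\bigr),\qquad F(x)=f\bigl(x,J\phi(x)\bigr),\qquad G(x)=g\bigl(x,J\phi(x)\bigr),
\end{equation}
where the scalar functions $b,f,g,\phi$ act coordinate by coordinate and $J$ is a random $N\times N$ matrix. The model case is the scaling of Sherrington and Kirkpatrick: the entries of $J$ are centered with variance about $1/N$, and $J_{ij}$ and $J_{ji}$ have correlation $\rho\in[-1,1]$.

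System \eqref{nash} describes a game. The matrix $J$ is drawn once and is known to everyone. Player $i$ controls
\begin{equation}\label{state}
\ud X^i_t=\bigl(b(X^i_t,h^i_t)+\alpha^i_t\bigr)\ud t+\sigma\,\ud W^i_t,\qquad h_t=J\phi(X_t),
\end{equation}
and minimizes the expectation, given $J$, of
\begin{equation}\label{cost}
g(X^i_T,h^i_T)+\int_0^T\Bigl(f(X^i_t,h^i_t)+\frac12(\alpha^i_t)^2\Bigr)\ud t .
\end{equation}
The feedbacks $\alpha^i=-\partial_iv^i(t,X_t)$ form a closed-loop Nash equilibrium.

Two features separate this game from a mean field game. First, $\sum_jJ_{ij}^2$ is of order one, so the field $h^i$ obeys no law of large numbers. Second, the reactions of the other players to a deviation of player $i$ add up, because $\sum_jJ_{ij}J_{ji}$ is close to $\rho$. The theory of closed-loop limits in \cite{CDLL,Lacker} rests on the absence of both effects.

Closed-loop games on networks have been solved in linear-quadratic cases \cite{Delarue17,LS,CR1}. For nonlinear games, the closest work is that of Cirant, Jackson and Redaelli \cite{CJR}. They compare closed-loop and open-loop equilibria when $\max_i\delta^i\cdot\sum_i\delta^i$ is small, where $\delta^i$ bounds the sum of the squared derivatives of the costs of player $i$ in the other players' states. For network interactions they ask whether this condition can be relaxed. In our setting the product is of order $N$. The recent estimates of \cite{CR2} treat sparse networks, for open-loop and distributed strategies.

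Without controls, \eqref{state} is a Langevin spin glass. Its limit was predicted in \cite{SZ} and established in \cite{BAG}; see \cite{DLZ,DG} for universality. With controls, Urbani \cite{Urbani} used the replica method to derive, for a single decision maker, an effective one-dimensional problem in a self-consistent random environment. To our knowledge, no limit theorem was available for \eqref{nash}, even in small time.
\vskip 5pt

Our aim is to prove such a theorem. The limit is the one-player system
\begin{equation}\label{fbsde}
\begin{split}
&\ud X_t=\bigl(b(X_t,h_t)+\alpha_t\bigr)\ud t+\sigma\,\ud W_t,\qquad h_t=\xi\bigl(\phi(X_t)\bigr)+\rho\,\xi^*\bigl(\phi(X_t)\bigr),\\
&\ud Y_t=-\Bigl(f(X_t,h_t)+\frac12\alpha_t^2\Bigr)\ud t-\sigma\alpha_t\,\ud W_t+\ud M_t,\qquad Y_T=g(X_T,h_T).
\end{split}
\end{equation}
Here $M$ is a martingale orthogonal to $W$, $\xi$ is a Gaussian process indexed by the square-integrable random variables of the space on which it is defined, and $\xi^*$ is its adjoint. The term $\rho\,\xi^*$ is the Onsager reaction of the population.

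The proof has two ingredients. The first is a linear map that lifts random variables of the limiting space to the $N$-player space. It is built on the tree expansions of Jones and Pesenti \cite{JP}, see also \cite{BLM}; a similar splitting of a matrix-vector product into a Gaussian part and a correction appears in \cite{Yang}. We label the trees by the players' noises. The lift then commutes exactly with conditional expectations and with the martingale representation in a player's own noise. The latter operation is the one that produces closed-loop equilibria in their description by backward SDEs \cite{HLP}. The second ingredient is a backward induction over short intervals, on each of which a Picard iteration takes its terminal condition from the next interval. This device is due to Delarue \cite{Delarue02}, and we use it in the recursive form of Chassagneux, Crisan and Delarue \cite{CCD}, where the decoupling field is only evaluated at random variables.

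The convergence theorem requires a Lipschitz bound for $v$ that is uniform in $N$. We prove this bound in several regimes, one of them uniform in $T$. We make no claim of convergence at low temperature, where replica symmetry breaking may occur, and we give no rate.
\vskip 5pt

Section \ref{s:limit} constructs the limiting equation and states the properties of the lift. Section \ref{s:conv} contains the convergence result, Theorem \ref{th:main}, and the Lipschitz bound. In Section \ref{s:app} we show that any bounded solution of \eqref{fbsde} yields approximate closed-loop equilibria, at any temperature, and we compare closed-loop with open-loop equilibria. The estimates on trees are in the appendix.

\section{A one-player equation for disordered games}\label{s:limit}

\noindent\textbf{Assumptions.} All the constants below are independent of $N$.
\vskip 4pt

\noindent - $(H0)$: The functions $b,f,g,\phi$ are $\Lambda$-Lipschitz and $\sigma>0$. The pairs $\omega^i=(X_0^i,W^i)$ are independent of $J$. They are independent copies of a fixed pair $\omega=(X_0,W)$, formed of a square-integrable real variable and an independent Brownian motion.
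\vskip 4pt

\noindent - $(H1)$: The diagonal of $J$ is zero, and the pairs $(J_{ij},J_{ji})$, $i<j$, are independent and centered. There are $\rho\in[-1,1]$, a symmetric matrix $(s_{ij})$ with unit row sums, a sequence $\varepsilon_N\to0$ and constants $C_k$ such that
\[
\EE[J_{ij}^2]=s_{ij},\qquad \EE[J_{ij}J_{ji}]=\rho\,s_{ij},\qquad \EE|J_{ij}|^k\le C_k\,\varepsilon_N^{k-2}s_{ij}\quad(k\ge3).
\]
Moreover, $\PP(\|J\|_{\rm op}\le\kappa)\to1$ for some $\kappa\ge2$.
\vskip 4pt

\noindent - $(H2)$: There is $K$ such that, on an event of $\sigma(J)$ whose probability tends to one, \eqref{nash} has a classical solution $v=(v^1,\dots,v^N)$, measurable in $J$, with
\[
|v(t,x)-v(t,x')|\le K|x-x'|,\qquad t\in[0,T],\quad x,x'\in\R^N .
\]
Both norms are Euclidean. Classical means continuous, and $C^{1,2}$ for $t<T$.

\begin{remark}\rm
(1) Assumption $(H1)$ holds, with $\kappa=3$, if the pairs $\sqrt{N-1}\,(J_{ij},J_{ji})$ have a fixed centered law with unit variances, covariance $\rho$ and all moments finite. For the norm, apply \cite{BY} to the symmetric and antisymmetric parts of $J$. It also holds for bounded weights of this kind, divided by $\sqrt d$, on the edges of any $d$-regular graph with $d\ge\log N$; for the norm, see \cite{BvH}.

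(2) Assumption $(H2)$ bounds the operator norm of the Jacobian $\nabla v$. It allows $\sum_{j\ne i}|\partial_jv^i|^2$ to be of order one. It is verified in Corollary \ref{co:H2}.
\end{remark}

\subsection{Description}

\noindent\textbf{The space.} Take $\omega$ and an independent array $(\zeta_{n,k})_{n\ge0,k\ge1}$ of independent standard Gaussian variables. Let $\cH$ be the $L^2$ space they generate. Let $\cH_n$ be the $L^2$ space generated by $\omega$ and $(\zeta_{m,k})_{m<n,\,k\ge1}$, and set $\cH_{-1}=\{0\}$. Choose an orthonormal basis $(e_{n,k})_{k\ge1}$ of $\cH_n\ominus\cH_{n-1}$ and put $\xi(e_{n,k})=\zeta_{n,k}$. This defines a linear isometry $\xi:\cH\to\cH$. The family $(\xi(u))_{u\in\cH}$ is centered Gaussian, is independent of $\omega$, and has covariance $\EE[uu']$. We set
\[
\sJ=\xi+\rho\,\xi^*,\qquad\text{where}\quad \EE[\xi^*(u)\,u']=\EE[u\,\xi(u')],\quad u,u'\in\cH .
\]
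Then $\|\sJ\|\le2$. For $u\in\cH$, we define $B(u),F(u),G(u)$ by \eqref{coef} with $\sJ$ in place of $J$.
\vskip 4pt

\noindent\textbf{The filtration.} Let $\cF_t^0$ be the completed filtration of $\omega$. Put $\cF_t^{n+1}=\cF_t^0\vee\sigma(\xi(u):u\in L^2(\cF_t^n))$ and $\cF_t=\bigvee_n\cF_t^n$. Then $L^2(\cF_T)=\cH$ and
\begin{equation}\label{filt}
\cF_t=\cF_t^0\vee\sigma\bigl(\xi(u):u\in L^2(\cF_t)\bigr).
\end{equation}
The process $W$ is a Brownian motion in this filtration. If $u'$ is orthogonal to $L^2(\cF_t)$, then $\xi(u')$ is independent of $\cF_t$. Hence $\xi^*$, and so $\sJ$, maps $L^2(\cF_t)$ into itself.

We write $\EE_t$ for the conditional expectation given $\cF_t$. A process $p\in L^2(0,T;\cH)$ is adapted if $p_t\in L^2(\cF_t)$ for almost every $t$. For $u\in\cH$, let $\sD u$ be the adapted process such that
\[
\EE\Bigl[u\int_0^Tp_t\,\ud W_t\Bigr]=\EE\int_0^T(\sD u)_t\,p_t\,\ud t\qquad\text{for every adapted }p .
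\]
The operator $\sD$ is the adjoint of an isometry, hence has norm at most one, and
\begin{equation}\label{Dloc}
\sD\,\EE_tu=\one_{[0,t]}\,\sD u .
\end{equation}

\noindent\textbf{The equation.} For a bounded adapted $\alpha$, let $X$ solve the Lipschitz equation
\[
X_t=X_0+\int_0^t\bigl(B(X_s)+\alpha_s\bigr)\ud s+\sigma W_t
\]
in $\cH$, and let $\cC(\alpha)=G(X_T)+\int_0^T(F(X_s)+\frac12\alpha_s^2)\ud s$. System \eqref{fbsde} is the equation
\begin{equation}\label{limit}
\alpha=-\sigma^{-1}\sD\,\cC(\alpha),
\end{equation}
with $Y_0=\EE_0[\cC(\alpha)]$.

\subsection{Lifting to $N$ players}

\noindent\textbf{Notation.} On the $N$-player space, $\cF_t$ is generated by $J$ and by the $\omega^i$ up to time $t$. For a random vector $u$ in $\R^N$, $(\sD u)^i$ is the integrand against $W^i$ in the martingale representation of $u^i$. We write $\EE^J$ for the expectation given $J$.

Let $A_N$ be the event $\{\|J\|_{\rm op}\le\kappa\}$, intersected with the event of $(H2)$ whenever $(H2)$ is assumed. We work on $A_N$ and set
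\[
\|u\|^2=\EE\Bigl[\one_{A_N}\frac1N\sum_i|u^i|^2\Bigr].
\]
The same symbol denotes the norm of $\cH$. In both spaces, $\tn p^2=\int\|p_t\|^2\ud t$. Since $A_N\in\cF_0$, the operators $\EE_t$ and $\sD$ have norm at most one for these seminorms. In both spaces, $B,F,G$ are Lipschitz with constant $\Lambda(1+\kappa\Lambda)$. Constants $C$ may change from line to line but never depend on $N$.

The next result is proved in the appendix.

\begin{proposition}\label{pr:lift}
Under $(H0)$--$(H1)$, there are linear maps $L_N$ from $\cH$ to the square-integrable random vectors in $\R^N$, with $\|L_Nu\|\le\|u\|$, such that the following holds for all $u,u_1,\dots,u_k\in\cH$.
\begin{enumerate}
\item[(L1)] $L_N[a(\omega)]=(a(\omega^i))_i$ for square-integrable $a$. Also $L_N\EE_t=\EE_tL_N$ and $L_N\sD=\sD L_N$. The $i$-th coordinate of $L_N\xi(u)$ is a function of $J$ and $(\omega^j)_{j\neq i}$.
\item[(L2)] $\|L_Nu\|\to\|u\|$, and $N^{-1}\sum_i(L_Nu)^i\to\EE[u]$ in $L^2$.
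\item[(L3)] $\|\psi(L_Nu_1,\dots,L_Nu_k)-L_N\psi(u_1,\dots,u_k)\|\to0$ for every Lipschitz $\psi:\R^k\to\R$.
\item[(L4)] $\|JL_Nu-L_N\sJ u\|\to0$.
\end{enumerate}
\end{proposition}

We write $u^N\lto u$ if $\|u^N-L_Nu\|\to0$. For processes, $p^N\lto p$ means $\tn{p^N-L_Np}\to0$. By Proposition \ref{pr:lift}, the relation $\lto$ is preserved by $\EE_t$, by $\sD$, by Lipschitz functions acting coordinatewise, and by the pair $(J,\sJ)$. It is therefore preserved by $B,F,G$. It also implies the convergence of norms. For processes, the same statements follow by dominated convergence.

\section{Convergence Analysis}\label{s:conv}

\subsection{Convergence under the Lipschitz bound}

Fix $R>0$ and $0\le r<r'\le T$. In either space, take an $\cF_r$-measurable $x$ and an adapted $\alpha$ whose coordinates are bounded by $R$. We denote by $X[x,\alpha]$ the controlled state started from $x$ at time $r$, and we set
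\[
I[x,\alpha]=\int_r^{r'}\Bigl(F\bigl(X_s[x,\alpha]\bigr)+\frac12\alpha_s^2\Bigr)\ud s .
\]

\begin{lemma}\label{le:cons}
Assume $(H0)$--$(H1)$.
\begin{enumerate}
\item[(i)] In both spaces, for a constant $C_0$ depending only on $\Lambda,\kappa,R,T$,
\[
\sup_{r\le t\le r'}\|X_t[x,\alpha]-X_t[x,\alpha']\|+\|I[x,\alpha]-I[x,\alpha']\|\le C_0\sqrt{r'-r}\;\tn{\alpha-\alpha'} .
\]
\item[(ii)] If $x^N\lto x$ and $\alpha^N\lto\alpha$, then $X_t[x^N,\alpha^N]\lto X_t[x,\alpha]$ uniformly in $t$, and $I[x^N,\alpha^N]\lto I[x,\alpha]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Gronwall's lemma and the Cauchy--Schwarz inequality, since $a\mapsto a^2/2$ is $R$-Lipschitz on $[-R,R]$.

For (ii), let $X=X[x,\alpha]$. Apply $L_N$ to the equation for $X$. By (L1),
\[
L_NX_t=L_Nx+\int_r^t\bigl(B(L_NX_s)+L_N\alpha_s+e^N_s\bigr)\ud s+\sigma(W^i_t-W^i_r)_i ,
\]
where $e_s^N=L_NB(X_s)-B(L_NX_s)$. For each $s$, $\|e^N_s\|\to0$, and $\|e_s^N\|\le C(1+\|X_s\|)$. Gronwall's lemma gives the first claim. The second follows because $F$ and Lipschitz functions preserve $\lto$.
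\end{proof}

Now assume $(H2)$, take $R\ge K$, and put $\hat a(p)=-\max(-R,\min(R,p))$. Choose $\delta>0$ such that
\[
\sigma^{-1}(K+1)C_0\sqrt\delta\le1/2 .
\]
The equilibrium started from $x^N$ at time $r$ is the solution $X^N$ of \eqref{state} with $\alpha^N=-p^N$, where $p^{N,i}_t=\partial_iv^i(t,X^N_t)$. Its drift has linear growth and is locally Lipschitz for $t<T$, so the solution is strong and unique. Moreover $|p^{N,i}|\le K$, so that $\alpha^N=\hat a(p^N)$.

The main theorem rests on the following step, which moves the convergence of $v$ backward by one short interval.

\begin{proposition}\label{pr:local}
Let $r'-r\le\delta$. Suppose that $U:L^2(\cF_{r'})\to L^2(\cF_{r'})$ satisfies $v(r',L_Ny)\lto U(y)$ for every $y\in L^2(\cF_{r'})$. For $x\in L^2(\cF_r)$, set
\[
\Theta(p)=U\bigl(X_{r'}[x,\hat a(p)]\bigr)+I[x,\hat a(p)] .
\]
Then the equation $p=\sigma^{-1}\sD\Theta(p)$ on $[r,r']$ has a unique adapted solution. If $x^N$ is $\cF_r$-measurable and $x^N\lto x$, the equilibrium started from $x^N$ at time $r$ satisfies, on $[r,r']$,
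\[
p^N\lto p,\qquad X^N_t\lto X_t[x,\hat a(p)]\ \text{ uniformly in }t,\qquad v(r,x^N)\lto\EE_r\Theta(p).
\]
\end{proposition}

\begin{proof}
By (L2) and $(H2)$,
\[
\|U(y)-U(y')\|=\lim_N\|v(r',L_Ny)-v(r',L_Ny')\|\le K\|y-y'\| .
\]
Define $\Theta^N$ like $\Theta$, with $x^N$ and $v(r',\cdot)$ in place of $x$ and $U$. By Lemma \ref{le:cons}(i) and the choice of $\delta$, the maps $\Phi=\sigma^{-1}\sD\Theta$ and $\Phi^N=\sigma^{-1}\sD\Theta^N$ are $\frac12$-Lipschitz on adapted processes on $[r,r']$. In particular, $\Phi$ has a unique fixed point $p$.

It\^o's formula and \eqref{nash} give
\[
\Theta^N(p^N)=v(r,x^N)+\sigma\int_r^{r'}\nabla v(s,X^N_s)\,\ud W_s ,
\]
where $W$ stands for the vector of the $N$ noises. Hence $p^N=\Phi^N(p^N)$ and $v(r,x^N)=\EE_r\Theta^N(p^N)$.

Since $v(r',\cdot)$ is $K$-Lipschitz, $y^N\lto y$ implies $v(r',y^N)\lto U(y)$. By Lemma \ref{le:cons}(ii), $q^N\lto p$ therefore implies $\Theta^N(q^N)\lto\Theta(p)$. Taking $q^N=L_Np$, we obtain $\Phi^N(L_Np)\lto\Phi(p)=p$. The contraction property then yields
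\[
\tn{p^N-L_Np}\le2\,\tn{\Phi^N(L_Np)-L_Np}\longrightarrow0 .
\]
Lemma \ref{le:cons}(ii) and the choice $q^N=p^N$ give the other two claims.
\end{proof}

\begin{theorem}\label{th:main}
Under $(H0)$--$(H2)$, equation \eqref{limit} has exactly one bounded solution $\alpha$, and $|\alpha|\le K$. Let $X$ be the associated state and $Y_0=\EE_0[\cC(\alpha)]$. The closed-loop equilibrium $(X^N,\alpha^N)$ started from $(X_0^i)_i$ satisfies
\begin{equation}\label{strong}
\tn{\alpha^N-L_N\alpha}+\sup_{0\le t\le T}\|X^N_t-L_NX_t\|+\|v(0,X^N_0)-L_NY_0\|\longrightarrow0 .
\end{equation}
Moreover,
\[
\frac1N\sum_{i=1}^N\delta_{(X^{N,i},\,v^i(0,X_0^N))}\longrightarrow{\rm Law}(X,Y_0)
\]
weakly on $C([0,T])\times\R$, in probability. The limit depends on the law of $J$ only through $\rho$.
\end{theorem}

\begin{proof}
Fix any $R\ge K$ and a grid $0=r_0<\dots<r_n=T$ of mesh at most $\delta$. The grid does not depend on $N$.

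\textit{First Step.} Put $U_n=G$, so that $v(T,L_Ny)\lto U_n(y)$. Suppose that $U_{k+1}$ has been defined and that $v(r_{k+1},L_Ny)\lto U_{k+1}(y)$ for all $y\in L^2(\cF_{r_{k+1}})$. Apply Proposition \ref{pr:local} on $[r_k,r_{k+1}]$ with $U=U_{k+1}$, and set $U_k(x)=\EE_{r_k}\Theta(p)$. Taking $x^N=L_Nx$ shows that $v(r_k,L_Nx)\lto U_k(x)$. This defines $U_{n-1},\dots,U_0$.

\textit{Second Step.} We now go forward from $X_0$. On $[r_k,r_{k+1}]$, let $p$ be the fixed point associated with $x=X_{r_k}$ and $U_{k+1}$. Let $\Theta_k$ be the corresponding value of $\Theta(p)$, and continue $X$ with the control $\hat a(p)$. By Proposition \ref{pr:local} and induction on $k$, $p^N\lto p$ on $[0,T]$, $X_t^N\lto X_t$ uniformly in $t$, and $v(0,X_0^N)\lto U_0(X_0)$.

The function $(|\cdot|-K)^+$ is Lipschitz and vanishes on $p^N$, so it vanishes on $p$. Hence $\alpha:=\hat a(p)=-p$ is bounded by $K$. Since $U_k(X_{r_k})=\EE_{r_k}\Theta_k$, we have the telescopic sum
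\[
\cC(\alpha)=U_0(X_0)+\sum_{k=0}^{n-1}\bigl(\Theta_k-\EE_{r_k}\Theta_k\bigr).
\]
By \eqref{Dloc}, $\sD$ maps the $k$-th term to $\sigma p\,\one_{[r_k,r_{k+1}]}$. So $\alpha$ solves \eqref{limit} and $Y_0=U_0(X_0)$. This proves \eqref{strong}.

\textit{Third Step.} Let $\alpha'$ be a solution bounded by $R$, with state $X'$. Let $Y'_t$ be the conditional expectation, given $\cF_t$, of its cost after time $t$. Then $Y'_{r_n}=U_n(X'_{r_n})$. Suppose that $Y'_{r_{k+1}}=U_{k+1}(X'_{r_{k+1}})$. Then $\EE_{r_{k+1}}\cC(\alpha')$ differs from
\[
U_{k+1}(X'_{r_{k+1}})+I[X'_{r_k},\alpha']
\]
by an $\cF_{r_k}$-measurable variable. By \eqref{Dloc}, $-\alpha'$ is the fixed point on $[r_k,r_{k+1}]$ associated with $x=X'_{r_k}$. Hence $Y'_{r_k}=U_k(X'_{r_k})$. By backward induction this holds for all $k$, and a forward induction gives $\alpha'=\alpha$. As $R$ is arbitrary, uniqueness follows.

\textit{Fourth Step.} Let $\Psi$ be bounded and Lipschitz on $C([0,T])\times\R$. If $\Psi$ depends on the path through finitely many times, then \eqref{strong}, (L3) and (L2) give
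\[
\frac1N\sum_i\Psi\bigl(X^{N,i},v^i(0,X_0^N)\bigr)\longrightarrow\EE[\Psi(X,Y_0)]\quad\text{in probability.}
\]
In general, replace the paths by their linear interpolations on a grid of mesh $\eta$. The drifts are bounded in $\tn\cdot$, uniformly in $N$. On $A_N$, the mean error is thus at most $C\sqrt\eta$ plus $C$ times the expected modulus of continuity of $W$ at scale $\eta$. The same bound holds for $X$. We conclude by letting $\eta\to0$.
\end{proof}

\subsection{Verification of the Lipschitz bound}

The following estimate is deterministic and free of the dimension. We allow the drift to depend on time.

\begin{lemma}\label{le:lip}
Let $B(t,x)$ be Lipschitz in $x$ and locally H\"older in $t$, with
\[
\langle B(t,x)-B(t,x'),x-x'\rangle\le-\lambda|x-x'|^2
\]
for some $\lambda\in\R$. Let $F,G:\R^N\to\R^N$ be $L$-Lipschitz. Take
\[
(\theta,m)=\bigl(T,\;e^{1/2+T\max(-\lambda,0)}\bigr)\qquad\text{or, if }\lambda>0,\qquad(\theta,m)=(2/\lambda,\,1),
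\]
and put $K=2Lm(1+\theta)$. If $\sigma\ge3K\sqrt\theta$, then \eqref{nash} has a classical solution that is $K$-Lipschitz in $x$.
\end{lemma}

\begin{proof}
Define $\hat a$ with $R=K$. In \eqref{nash}, replace $-\partial_jv^j$ by $\hat a(\partial_jv^j)$ and $(\partial_iv^i)^2$ by $\hat a(\partial_iv^i)^2$. The nonlinearity is now a locally Lipschitz function of $\nabla v$ with linear growth. For fixed $N$, the solvability of this system is standard. The transition operators of $\ud X=B\,\ud t+\sigma\,\ud W$ preserve Lipschitz functions and satisfy $\|\nabla P_{t,s}\psi\|_\infty\le c\,(s-t)^{-1/2}\|\psi\|_\infty$. Picard iteration on Duhamel's formula and the singular Gronwall lemma give a solution with bounded gradient on $[0,T]$. It depends measurably on any parameter, and it is classical by interior parabolic regularity. It suffices to show that this solution is $K$-Lipschitz, for then the truncation is inactive.

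Run the feedbacks $\alpha^i=\hat a(\partial_iv^i)$ from two points $x,x'$ at time $t$, with the same noises. Denote the differences between the two runs by $\bar X,\bar\alpha$, and let $\bar Y$ be the difference of the processes $v(s,X_s)$. Put
\[
\chi_s^2=e^{(s-t)/\theta}\,\EE|\bar X_s|^2,\qquad A^2=\int_t^Te^{(s-t)/\theta}\,\EE|\bar\alpha_s|^2\ud s .
\]
The kernel $k(s)=e^{(1/(2\theta)-\lambda)s}$ satisfies $\|k\|_\infty\le m$, $\|k\|_{L^1}\le m\theta$ and $\|k\|_{L^2}\le m\sqrt\theta$ on $[0,T]$. Since
\[
|\bar X_s|\le e^{-\lambda(s-t)}|x-x'|+\int_t^se^{-\lambda(s-r)}|\bar\alpha_r|\,\ud r,
\]
the inequalities of Minkowski and Young give
\[
\chi_T\le m|x-x'|+m\sqrt\theta\,A,\qquad\|\chi\|_{L^2}\le m\sqrt\theta\,|x-x'|+m\theta A .
\]

The process $v(s,X_s)$ has drift $-(F(X_s)+\frac12\alpha_s^2)$ and diffusion matrix $\sigma\nabla v$. The Euclidean norm of the diagonal of a matrix is at most its Hilbert--Schmidt norm. So the Hilbert--Schmidt norm of the diffusion matrix of $\bar Y$ is at least $\sigma|\bar\alpha|$. Apply It\^o's formula to $e^{(s-t)/\theta}|\bar Y_s|^2$ and use $2yz\le y^2/\theta+\theta z^2$. We get
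\[
S^2:=|\bar Y_t|^2+\sigma^2A^2\le L^2\chi_T^2+\theta\bigl(L\|\chi\|_{L^2}+KA\bigr)^2 .
\]
Consequently,
\[
S\le\frac K2|x-x'|+\frac{3K}2\sqrt\theta\,A\le\frac K2|x-x'|+\frac S2 .
\]
Thus $|v(t,x)-v(t,x')|\le S\le K|x-x'|$.
\end{proof}

\begin{corollary}\label{co:H2}
Under $(H0)$--$(H1)$, assumption $(H2)$, and hence Theorem \ref{th:main}, holds in each of the following cases.
\begin{enumerate}
\item[(a)] The data and $T$ are arbitrary and $\sigma$ is large enough; or the data and $\sigma$ are arbitrary and $T$ is small enough.
\item[(b)] $b(x,h)=-\lambda_0x+b_1(x,h)$ with $\lambda_0>{\rm Lip}(b_1)(1+\kappa\Lambda)$, and $\sigma$ exceeds a threshold that does not depend on $T$.
\item[(c)] $T$ and $\sigma$ are arbitrary, $b=b_0(x)$, $f=f_0(x)+\beta f_1(x,h)$ and $g=g_0(x)+\beta g_1(x,h)$. Here $b_0,f_0,g_0$ are smooth with bounded derivatives of all positive orders, $f_1,g_1$ are Lipschitz, and $|\beta|$ is small enough. No convexity is required.
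\end{enumerate}
\end{corollary}

\begin{proof}
Cases (a) and (b) follow from the two choices of $(\theta,m)$ in Lemma \ref{le:lip}, applied on $\{\|J\|_{\rm op}\le\kappa\}$. For (c), let $u$ solve the one-dimensional equation
\[
\partial_tu+\frac{\sigma^2}2u_{xx}+b_0u_x-\frac12u_x^2+f_0=0,\qquad u(T,\cdot)=g_0 .
\]
Classically, $u_x$ and $u_{xx}$ are bounded. A direct substitution shows that $v$ solves \eqref{nash} if and only if $v^i-u(t,x_i)$ solves \eqref{nash} with drift $b_0(x_i)-u_x(t,x_i)$ and costs $\beta f_1,\beta g_1$. Lemma \ref{le:lip} applies to the latter system with $L=O(|\beta|)$ and with $\lambda$ independent of $\beta$ and $N$.
\end{proof}

\section{Applications}\label{s:app}

\subsection{Approximate closed-loop equilibria}

We first prove a converse to Theorem \ref{th:main} that does not use $(H2)$. Here a closed-loop strategy is a bounded nonanticipative function of $J$ and of the paths of all the states. The state equation is solved in the weak sense.

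\begin{theorem}\label{th:conv}
Assume $(H0)$--$(H1)$ and let $\alpha$ be a bounded solution of \eqref{limit}. There are closed-loop strategies $\alpha^N\lto\alpha$ with the following property. For any $R$, let $\epsilon_i$ be the supremum of the gains that player $i$ can obtain, given $J$, by switching to a closed-loop strategy bounded by $R$. If $R\ge\|\alpha\|_\infty$, then $N^{-1}\sum_i\epsilon_i\to0$ in probability.
\end{theorem}

\begin{proof}
Split $[0,T]$ into $N$ equal cells. Put $\alpha^N=0$ on the first one. On each other cell, let $\alpha^N$ be the time average of $L_N\alpha$ over the preceding cell, with its coordinates projected on $[-\|\alpha\|_\infty,\|\alpha\|_\infty]$. Delayed averages commute with $L_N$ and converge to the identity in $L^2(0,T;\cH)$. Together with (L3), this gives $\alpha^N\lto\alpha$. On each cell, $\alpha^N$ is a function of $J$, the initial states and the noises before that cell. By \eqref{state}, these noises can be recovered from the states, one cell after another. So $\alpha^N$ is a closed-loop strategy.

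Let $\cC^N$ be the vector of the costs \eqref{cost} under $\alpha^N$, and let $p^N=\sigma^{-1}\sD\cC^N$. By Lemma \ref{le:cons}(ii), $\cC^N\lto\cC(\alpha)$. Hence $p^N\lto-\alpha$ and $\tn{p^N+\alpha^N}\to0$.

Fix $J$ and let player $i$ switch to $\gamma$. By Girsanov's theorem, the new law of the states is their law under a measure $\QQ$ which gives $W^i$ the drift $\sigma^{-1}(\gamma-\alpha^{N,i})$. The density of $\QQ$ is bounded in $L^2$ by a constant depending only on $R,T,\sigma$. By the martingale representation of $\cC^{N,i}$, the cost of player $i$ changes by
\begin{align*}
&\EE^\QQ\int_0^T\Bigl((\gamma-\alpha^{N,i})p^{N,i}+\frac12\gamma^2-\frac12(\alpha^{N,i})^2\Bigr)\ud t\\
&\qquad=\EE^\QQ\int_0^T\Bigl((\gamma-\alpha^{N,i})(p^{N,i}+\alpha^{N,i})+\frac12(\gamma-\alpha^{N,i})^2\Bigr)\ud t .
\end{align*}
Therefore $0\le\epsilon_i\le C\bigl(\EE^J\int_0^T|p^{N,i}+\alpha^{N,i}|^2\ud t\bigr)^{1/2}$. It remains to average over $i$.
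\end{proof}

\subsection{Closed-loop and open-loop equilibria}

From now on $b$ depends only on $x$. In an open-loop deviation, player $i$ chooses any square-integrable adapted control while the control \emph{processes} of the other players stay fixed. Since $J_{ii}=0$, the field $h^i$ is then unchanged. Let $\mathcal R_i\ge0$ be the supremum of the gains, given $J$, from such deviations at the closed-loop equilibrium of Theorem \ref{th:main}. A profile is an open-loop equilibrium when no player can gain in this way.

\begin{theorem}\label{th:gap}
Assume $(H0)$--$(H1)$ and $b=b(x)$.
\begin{enumerate}
\item[(i)] If $\rho=0$ and $(H2)$ holds, then $\EE[\one_{A_N}N^{-1}\sum_i\mathcal R_i]\to0$.
\item[(ii)] Let $\rho\ne0$. Take $T=\sigma=1$, $X_0=0$, $b=f=0$, $\phi(x)=x$ and
\[
g=\beta\,\Gamma,\qquad\Gamma(x,h)=h+\sin x\sin h .
\]
For all small $\beta>0$, $(H2)$ holds and there is $c>0$ such that
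\[
\liminf_N\EE\Bigl[\one_{A_N}\frac1N\sum_i\mathcal R_i\Bigr]\ge c,\qquad\liminf_N\|X^N_1-\tilde X^N_1\|\ge c,
\]
for any sequence $\tilde X^N$ of open-loop equilibria.
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{First Step: proof of} (i). Let $h_t=J\phi(X^N_t)$ and $\tilde h_t=L_N\xi(\phi(X_t))$, and put
\[
e_i(t)=\bigl(\EE^J|h_t^i-\tilde h_t^i|^2\bigr)^{1/2}.
\]
Since $\rho=0$, Theorem \ref{th:main} gives $\|h_t-\tilde h_t\|\to0$ for every $t$, with a bound uniform in $t$ and $N$. It is enough to prove that
\begin{equation}\label{regret}
\mathcal R_i\le C\Bigl(e_i(T)+\int_0^Te_i(t)\,\ud t\Bigr).
\end{equation}

Fix $J$, $i$ and a deviation $\gamma$. Let $\gamma'$ be its projection on $[-R,R]$, where $R=\Lambda(1+T)e^{\Lambda T}$. Replacing $\gamma$ by $\gamma'$ lowers the quadratic cost by at least $R\int|\gamma-\gamma'|\ud t$, and raises the other costs by at most the same amount. So we may assume $|\gamma|\le R$.

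Let $\hat X$ be the state when player $i$ uses $\gamma$ and the others keep their equilibrium \emph{feedbacks}. Put $\hat h=J\phi(\hat X)$. The coordinate $\hat X^i$ is also the state of player $i$ in the open-loop deviation. By \eqref{nash}, the drift of $v^i(t,\hat X_t)$ is
\[
\frac12(\partial_iv^i)^2+\gamma\,\partial_iv^i-f(\hat X^i,\hat h^i)\ge-\frac12\gamma^2-f(\hat X^i,\hat h^i).
\]
Hence the cost of $\gamma$, computed with $\hat h^i$ in place of $h^i$, is at least the equilibrium cost.

By Girsanov's theorem, there is a measure $\QQ$ under which $\hat X$ solves the equilibrium equation driven by the unchanged noises $(W^j)_{j\ne i}$ and by
\[
W^i_t+\sigma^{-1}\int_0^t\bigl(\gamma_s+\partial_iv^i(s,\hat X_s)\bigr)\ud s .
\]
The shift has a bounded derivative, so $\ud\PP/\ud\QQ$ is bounded in $L^2(\QQ)$. By (L1), $\tilde h^i$ does not depend on $\omega^i$. So $(\hat h^i_t,\tilde h_t^i)$ has under $\QQ$ the law that $(h^i_t,\tilde h^i_t)$ has under $\PP$. The Cauchy--Schwarz inequality gives $\EE^J|\hat h^i_t-\tilde h^i_t|\le Ce_i(t)$, and thus $\EE^J|\hat h^i_t-h^i_t|\le Ce_i(t)$. As $f$ and $g$ are Lipschitz, \eqref{regret} follows.

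\textit{Second Step: reduction of} (ii). For small $\beta$, Lemma \ref{le:lip} gives $(H2)$ with $K=O(\beta)$. Set
\[
\Delta_i=\EE^J\bigl[X^{N,i}_1-W^i_1+\partial_xg(X^{N,i}_1,h^i_1)\bigr].
\]
Adding a constant $\eta$ to the control of player $i$ changes its cost by $\eta\Delta_i$ plus a term bounded in absolute value by $\eta^2$. So $\mathcal R_i\ge\Delta_i^2/4$. For the same reason, the analogue of $\Delta_i$ vanishes at an open-loop equilibrium. By Theorem \ref{th:main},
\[
\EE\Bigl[\one_{A_N}\frac1N\sum_i\Delta_i\Bigr]\longrightarrow\Delta:=\EE\Bigl[\int_0^1\alpha_t\,\ud t+\partial_xg(X_1,\sJ X_1)\Bigr].
\]
The left-hand side is a Lipschitz function of $X_1^N$ for $\|\cdot\|$, uniformly in $N$. Both claims therefore follow if $\Delta\neq0$. We shall prove that
\begin{equation}\label{Delta}
\Delta=\frac{\rho}{2e}\,\beta^2+o(\beta^2)\qquad\text{as }\beta\to0 .
\end{equation}

\textit{Third Step: proof of} \eqref{Delta}. Put $w=W_1$, $V_t=\xi(W_t)$ and $y=V_1$. The process $V$ is a Brownian motion independent of $W$, and $V_1-V_t$ is independent of $\cF_t$. Also $\xi^*(w)=0$, so $\sJ w=y$. Below, $\Gamma$ and its derivatives are evaluated at $(w,y)$ unless stated otherwise.

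The process $a=\alpha/\beta$ is bounded uniformly in $\beta$. By \eqref{limit}, it converges in $L^2$ to $a^0=-\sD\Gamma$, that is,
\[
a^0_t=-\EE_t[\Gamma_x]=-e^{t-1}\cos W_t\,\sin V_t .
\]
With $x^0=\int_0^1a^0_t\,\ud t$ and $h^0=\sJ x^0$, we thus have, in $L^2$,
\[
X_1=w+\beta x^0+o(\beta),\qquad\sJ X_1=y+\beta h^0+o(\beta).
\]
For $u\in\cH$, Gaussian integration by parts gives
\[
\EE[a^0_t\,\xi(u)]=-e^{t-1}\,\EE[\cos W_t]\,\EE[\cos V_t]\,\EE[W_tu]=-e^{-1}\EE[W_tu].
\]
Therefore
\begin{equation}\label{h0}
h^0=\xi(x^0)-\frac\rho e\int_0^1W_t\,\ud t .
\end{equation}

By \eqref{limit}, $\EE\int_0^1\alpha_t\,\ud t=-\EE[w\,\cC(\alpha)]$. The first and second derivatives of $\Gamma$ are bounded and continuous, so Taylor's formula yields
\begin{align*}
\Delta=\beta\,\EE[\Gamma_x-w\Gamma]&+\beta^2\,\EE\bigl[\Gamma_{xx}x^0+\Gamma_{xh}h^0-w(\Gamma_xx^0+\Gamma_hh^0)\bigr]\\
&-\frac{\beta^2}2\,\EE\Bigl[w\int_0^1(a^0_t)^2\ud t\Bigr]+o(\beta^2).
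\end{align*}
Let $\partial$ be the derivative along the shift $W_t\mapsto W_t+\eta t$, the Gaussian family $\xi$ being held fixed. Multiplication by $w$ may be replaced by $\partial$ in each expectation above. The term of order $\beta$ vanishes, and the coefficient of $\beta^2$ is
\[
-\EE[\Gamma_x\,\partial x^0]-\EE[\Gamma_h\,\partial h^0]-\EE\int_0^1a^0_t\,\partial a^0_t\,\ud t .
\]
The first and third terms cancel, because $\partial a_t^0$ is $\cF_t$-measurable and $\EE_t[\Gamma_x]=-a_t^0$. Finally, $\partial h^0=-\rho/(2e)$ by \eqref{h0}, and $\EE[\Gamma_h]=1$. This proves \eqref{Delta}.
\end{proof}

\begin{remark}\rm
Suppose that $b=0$, that $\partial_xf$ and $\partial_xg$ are Lipschitz, and that the open-loop game is strongly monotone uniformly in $N$. The last property holds if these two Lipschitz constants are small. The squared gradient of the cost of player $i$ in its own control is then at most $C\mathcal R_i$. So (i) implies $\tn{\alpha^N-\tilde\alpha^N}\to0$, where $\tilde\alpha^N$ is the open-loop equilibrium.

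This addresses the question of \cite{CJR} for randomly signed weights. The two equilibria can be close with $\max_i\delta^i\cdot\sum_i\delta^i$ of order $N$. By (ii), the sizes of the weights do not decide whether they are: their reciprocity $\rho$ matters. Our distance is taken per player, and is weaker than the one in \cite{CJR}.
\end{remark}

\section{Appendix}

We prove Proposition \ref{pr:lift}. For a symmetric matrix and unlabelled trees, the moment computation and the negligibility of cycles below are due to Jones and Pesenti \cite{JP}. We give the full argument, since we need labels, a variance profile and a general $\rho$.

We use three facts on Wick products of centered jointly Gaussian variables \cite[Chapters 2--4]{Janson}. Wick products span a dense subspace of the generated $L^2$ space. The expectation of a product of Wick products is the sum, over the perfect matchings of all the factors with no pair inside one Wick product, of the products of the covariances. The conditional expectation of a Wick product, given a closed Gaussian subspace, is the Wick product of the projections of its factors.

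\subsection{Trees and the construction of the lift}

A labelled tree $\tau$ is a finite rooted tree with a square-integrable function $a_z$ of $\omega$ at each vertex $z$. Let $o$ be the root, and let $\tau_1,\dots,\tau_k$ be the subtrees rooted at its children. Define recursively
\[
Z_\tau=a_o(\omega)\,{:}\,\xi(Z_{\tau_1})\cdots\xi(Z_{\tau_k})\,{:}\;\in\cH .
\]
By induction on $n$, the trees of height at most $n$ span a dense subspace of $\cH_n$. Thus the $Z_\tau$ span a dense subspace of $\cH$. This remains true with bounded labels, and we call the corresponding linear combinations tree polynomials. By induction on the height,
\begin{equation}\label{inner}
\EE[Z_\tau Z_{\tau'}]=\sum_\pi\prod_z\EE\bigl[a_z(\omega)\,a'_{\pi(z)}(\omega)\bigr],
\end{equation}
where $\pi$ runs over the isomorphisms between the underlying rooted trees.

An embedding $\iota$ is an injective map from the vertices of $\tau$ to $\{1,\dots,N\}$. We set
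\[
w(\iota)=\prod_za_z(\omega^{\iota(z)})\prod_{z'\text{ child of }z}J_{\iota(z)\iota(z')},\qquad Z^{N,i}_\tau=\sum_{\iota:\ \iota(o)=i}w(\iota).
\]
Let $s(\iota)$ be the product of $s_{\iota(z)\iota(z')}$ over the edges, and let $c_i(\tau)=\sum_{\iota(o)=i}s(\iota)$. This is the probability that a Markov chain with kernel $(s_{jk})$, indexed by $\tau$ and started from $i$, takes distinct values. From $s_{jk}^2\le\EE J_{jk}^4$ we get $s_{jk}\le C_4\varepsilon_N^2$. Hence
\begin{equation}\label{ci}
1-C_\tau\varepsilon_N^2\le c_i(\tau)\le1 .
\end{equation}
As $(s_{jk})$ is symmetric, the sum of $s(\iota)$ is also at most one when the image of any other single vertex is prescribed.

Two weights $w(\iota)$ and $w(\iota')$ are orthogonal unless they involve the same unordered pairs of players. If they do, and both roots are sent to $i$, the embeddings differ by an isomorphism of rooted trees. By \eqref{inner},
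\[
\EE[Z^{N,i}_\tau Z^{N,i}_{\tau'}]=c_i(\tau)\,\EE[Z_\tau Z_{\tau'}] .
\]
The number $c_i(\tau)$ depends only on the shape of $\tau$, and trees of different shapes are orthogonal. Therefore $L_NZ_\tau=(Z_\tau^{N,i})_i$ extends to a well-defined linear map on $\cH$, and $\EE|(L_Nu)^i|^2\le\|u\|^2$ for every $i$.

\begin{proof}[Proof of {\rm(L1)}]
By density, it suffices to consider $Z_\tau$. The first claim is the case of a single vertex. The last one holds because $\xi(Z_\tau)=Z_{\tau^+}$, where $\tau^+$ is obtained by attaching $\tau$ to a new root with label $1$, and because embeddings are injective.

Let $\tau(t)$ be the tree with labels $\EE[a_z\,|\,\cF_t^0]$. By injectivity and the independence of the $\omega^j$, $\EE_tZ^{N,i}_\tau=Z^{N,i}_{\tau(t)}$. In the limiting space, use \eqref{filt}, the independence of $\omega$ and $\xi$, and the fact that the projection of $\xi(u)$ on $\xi(L^2(\cF_t))$ is $\xi(\EE_tu)$. An induction on the height gives $\EE_tZ_\tau=Z_{\tau(t)}$. Hence $L_N\EE_t=\EE_tL_N$.

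Write $Z_\tau=a_o(\omega)M$, where $M$ is the variable of the tree with root label $1$. Then $Z^{N,i}_\tau=a_o(\omega^i)(L_NM)^i$. The factor $M$ is independent of $\omega$, and $(L_NM)^i$ is independent of $\omega^i$. Represent $a_o=\EE[a_o|X_0]+\int_0^Ta'_t\,\ud W_t$. The process $W$ remains a Brownian motion when all of $\xi$ is added to $\cF_0$. So, for every adapted $p$,
\[
\EE\Bigl[Z_\tau\int_0^Tp_t\,\ud W_t\Bigr]=\EE\int_0^Ta'_t\,M\,p_t\,\ud t .
\]
Thus $(\sD Z_\tau)_t=a'_t(\omega)\,\EE_tM$. The same argument, with $J$ and $(\omega^j)_{j\ne i}$ in place of $\xi$, gives $(\sD L_NZ_\tau)^i_t=a'_t(\omega^i)\,\EE_t(L_NM)^i$. Both expressions are the variables of the tree $\tau(t)$ with its root label replaced by $a'_t$. Hence $\sD L_N=L_N\sD$.
\end{proof}

\subsection{Moments and nonlinear functions}

In the rest of the appendix, labels are bounded and constants may depend on the trees.

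\begin{lemma}\label{le:mom}
For any trees $\tau^1,\dots,\tau^m$, we have $\EE\prod_lZ^{N,i}_{\tau^l}\to\EE\prod_lZ_{\tau^l}$, uniformly in $i$.
\end{lemma}

\begin{proof}
Expand the product, and group the $m$-tuples of embeddings according to which vertices have the same image. There are finitely many patterns. Each defines a connected rooted graph $\mathcal G$, whose edge $e$ is used $m_e$ times. If some $m_e$ equals $1$, the expectation is zero. Otherwise, by H\"older's inequality, an edge placed on $\{j,k\}$ contributes at most $C\varepsilon_N^{m_e-2}s_{jk}$. Sum along a spanning tree of $\mathcal G$, and bound $s_{jk}$ by $C\varepsilon_N^2$ on the other edges. The contribution of the pattern tends to zero unless $\mathcal G$ is a tree and every $m_e$ equals $2$.

In that case, each $\tau^l$ is mapped onto a subtree of $\mathcal G$ containing the root. Both uses of an edge are thus directed away from the root, and they contribute $s_{jk}$. The first edge of a branch of $\mathcal G$ at the root is used by exactly two different trees. Any tree using a further edge of that branch must use the first one. So the whole branch is used by these two trees and by no other. The pattern is therefore a perfect matching of the subtrees at the roots of $\tau^1,\dots,\tau^m$, with no pair inside one $\tau^l$, together with an isomorphism for each pair.

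By \eqref{ci}, the sum over the placements of $\mathcal G$ tends to one. By \eqref{inner}, the sum over the isomorphisms for a pair $(\tau',\tau'')$ equals $\EE[\xi(Z_{\tau'})\xi(Z_{\tau''})]$. The labels at the roots contribute the expectation of their product. This is the formula for $\EE\prod_lZ_{\tau^l}$ recalled above.
\end{proof}

\begin{proof}[Proof of {\rm(L3)} and of the first part of {\rm(L2)}]
Let $P_1,\dots,P_k,Q$ be tree polynomials. Each is a polynomial function of one finite vector $S$, made of bounded variables $a(\omega)$ and Gaussian variables $\xi(Z_\tau)$. The entries of $S$ are themselves tree polynomials, and the law of $S$ is determined by its moments. Let $\mathbf i$ be an independent uniform index. By Lemma \ref{le:mom}, $(L_NS)^{\mathbf i}$ converges to $S$ in law. If $P=\Pi(S)$ is one of our tree polynomials, the same lemma gives
\[
\EE\bigl|(L_NP)^{\mathbf i}-\Pi\bigl((L_NS)^{\mathbf i}\bigr)\bigr|^2\longrightarrow\EE|P-\Pi(S)|^2=0 .
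\]
So $(L_NP_1,\dots,L_NP_k,L_NQ)^{\mathbf i}$ converges in law to $(P_1,\dots,P_k,Q)$, with bounded fourth moments. Since $\PP(A_N)\to1$,
\[
\|\psi(L_NP_1,\dots,L_NP_k)-L_NQ\|\longrightarrow\|\psi(P_1,\dots,P_k)-Q\| .
\]
The maps $L_N$ are contractions and $\psi$ is Lipschitz, so this extends by density to arbitrary elements of $\cH$. Taking $Q=\psi(u_1,\dots,u_k)$ gives (L3). Taking $\psi=0$ gives $\|L_Nu\|\to\|u\|$.
\end{proof}

\subsection{Averages and the action of the matrix}

We shall repeatedly use the following observation. Consider a sum $\sum_\iota t_\iota$ over embeddings. Suppose that each $t_\iota$ is a bounded function of $(\omega^j)_j$ times a product of centered variables attached to distinct pairs $\{j,k\}$, each being a function of $(J_{jk},J_{kj})$. Terms with different sets of pairs are orthogonal. Suppose also that the image of every vertex is either prescribed or an endpoint of one of these pairs. Then each set of pairs comes from boundedly many embeddings, and
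\begin{equation}\label{orth}
\EE\Bigl|\sum_\iota t_\iota\Bigr|^2\le C\sum_\iota\EE|t_\iota|^2 .
\end{equation}

\begin{proof}[Proof of the second part of {\rm(L2)}]
For a single vertex, this is the law of large numbers. If $\tau$ has an edge, then $\EE Z_\tau=0$, and \eqref{orth} gives $\EE|\sum_iZ_\tau^{N,i}|^2\le C\sum_\iota s(\iota)\le CN$. We conclude by density.
\end{proof}

\begin{proof}[Proof of {\rm(L4)}]
Since $\|J\|_{\rm op}\le\kappa$ on $A_N$, it suffices to take $u=Z_\tau$. Let $k$ be the number of children of the root. Wick products of different degrees are orthogonal, so
\[
\sJ Z_\tau=Z_{\tau^+}+\rho\,\one_{\{k=1\}}\,\EE[a_o]\,Z_{\tau_1}.
\]
On the other side, $(JL_NZ_\tau)^i=\sum_\iota J_{ij}\,w(\iota)$, where $j=\iota(o)$. The embeddings that avoid $i$ sum exactly to $Z^{N,i}_{\tau^+}$. Those with $j=i$ contribute nothing. It remains to consider, for each vertex $z\neq o$, the embeddings with $\iota(z)=i$.

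\textit{First case: $z$ is not a child of $o$.} The pair $\{i,j\}$ is not an edge of the embedded tree. By \eqref{orth}, the second moment of the sum is at most $C\sum_\iota s_{ij}\,s(\iota)\le C\varepsilon_N^2$.

\textit{Second case: $z$ is a child of $o$.} The pair $\{i,j\}$ carries the factor $J_{ij}J_{ji}$. Its centered part has variance at most $C\varepsilon_N^2s_{ij}$. By \eqref{orth}, that part contributes a second moment $O(\varepsilon_N^2)$. We may thus replace $J_{ij}J_{ji}$ by $\rho s_{ij}$.

If $k\ge2$, the root is still an endpoint of a remaining edge. Then \eqref{orth} applies and gives again the bound $C\sum_\iota s_{ij}\,s(\iota)\le C\varepsilon_N^2$.

If $k=1$, what is left is
\[
\rho\sum_{\iota'}w(\iota')\sum_{j\notin{\rm Im}\,\iota'}s_{ij}\,a_o(\omega^j),
\]
where $\iota'$ runs over the embeddings of $\tau_1$ with root at $i$. Split $a_o$ into its mean and its centered part. For the centered part, two terms are orthogonal unless they have the same edges and the same $j$. Its second moment is therefore at most $C\sum_js_{ij}^2\le C\varepsilon_N^2$. For the mean, we have $\sum_{j\notin{\rm Im}\,\iota'}s_{ij}=1+O(\varepsilon_N^2)$. By \eqref{orth}, this part differs from $\rho\,\EE[a_o]\,Z^{N,i}_{\tau_1}$ by $O(\varepsilon_N^2)$ in $L^2$.

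All these bounds are uniform in $i$. This proves (L4) and completes the proof of Proposition \ref{pr:lift}.
\end{proof}

\end{document}
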